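\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{main_assu}{Main Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{\textbf{A short proof of the averaging theorem\\ for the adiabatic piston}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A piston of mass $M$ slides in a tube between two chambers, each of
which holds finitely many non-interacting point particles. Wright
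proved that if the billiards in the chambers are ergodic, then on the
time scale $M^{1/2}$ the piston and the particle energies follow the
averaged equation of Neishtadt and Sinai, in probability as
$M\to\infty$. We give a short proof that treats all dimensions and all
numbers of particles at once. A virial identity replaces the impacts on
the piston by a bounded function on phase space. The rest uses only the
invariance of Liouville measure, Birkhoff's theorem, and the continuity
of an orbit through finitely many collisions.
\end{abstract}

\section{Introduction}\label{sct:intro}

Take a container in $\R^d$ and split it in two by a piston of large
mass $M$ that is free to slide along a tube. Put finitely many point
particles on each side. They ignore one another and bounce elastically
off the walls and the piston. At bounded total energy the piston has
speed $\cO(M^{-1/2})$, so it is hit many times before it moves
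appreciably. One therefore expects that over times of order $M^{1/2}$
it responds only to the mean pressures of the two gases.

Sinai~\cite{Sin99} and Neishtadt and Sinai~\cite{NS04} derived the
resulting averaged equation, under which the piston oscillates in a
potential well. They suggested that Anosov's averaging theorem for
smooth systems~\cite{Ano60} should carry over to this setting. For $d=1$
the approximation holds with error $\cO(M^{-1/2})$, by work of
Gorelyshev and Neishtadt~\cite{GN06} and of Wright~\cite{Wri06}. For
$d=2,3$, Wright~\cite{Wri07}, \cite[Theorem 4.1.1]{WriThesis} proved
convergence in probability, assuming only that the billiards in the two
chambers are ergodic. We know of no other proof of this theorem.

Wright works directly with the force on the piston, which is a sum of
delta functions. To control the number of impacts, he shows that
particles moving almost parallel to the piston are unlikely to appear.
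To find the mean force, he uses an induced collision map and
Santal\'o's formula. To compare the moving piston with a fixed one over
times of order $\log\log M$, he proves a Gronwall-type inequality for
billiards. This requires derivative bounds for the collision map,
estimates on neighborhoods of its singularities, and a pseudo-orbit
construction, with further arguments when $d=3$.

The proof below needs none of these ingredients. It makes two changes.
First, we correct the slow variables by terms of size $M^{-1/2}$. Up to
a negligible error, the corrected variables are then driven by a
\emph{bounded} function, whose average can be read off at once. This
step is deterministic and does not count impacts. Second, we average
over time intervals of a \emph{fixed} length $L$, and let $M\to\infty$
before $L\to\infty$. Continuity of orbits with no rate is then enough.

Several of the ideas have earlier sources. The reduction by Gronwall's
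inequality, and the use of the invariant measure to move each time
interval back to the origin, are taken from Wright's proof. He in turn
follows an argument of Dolgopyat for smooth systems; see
\cite[Section 2.3]{WriThesis}. Trading wall forces for kinetic energy is
the virial method of Clausius~\cite{Cla70}; for its use with dilations
of billiards see~\cite{BCH00}. When $d=1$, our corrected piston velocity
is a multiple of the canonical momentum that Gorelyshev and
Neishtadt~\cite{GN06} obtain from action-angle variables, and our
corrected energies play the part of their improved actions. Our
observation is that such corrections, cut off at the mouth of the tube,
work in any container and need no integrability. Finally, the order of
limits is familiar from proofs of quantum ergodicity, such
as~\cite{ZZ96}.

Section~\ref{sct:motivation} explains the virial identity informally,
and Section~\ref{sct:statement} states the theorem. The proof occupies
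Sections~\ref{sct:prep} and~\ref{sct:proof}.
Section~\ref{sct:extensions} records two by-products. The appendix
recalls why billiard flows are defined almost everywhere.

\section{Physical motivation for the proof}\label{sct:motivation}

Clamp the piston at distance $Q$ from the left mouth of the tube, and
follow one particle of unit mass in the left chamber. Let $x$ be its
axial distance from the mouth and $u$ its axial velocity. Consider the
quantity that equals $xu/Q$ inside the tube and $0$ outside. It is
bounded. It does not jump at the mouth or at the side walls, and it
grows at the rate $u^2/Q$ while the particle flies through the tube. At
each impact on the piston it drops by exactly the momentum that the
piston receives.

Up to a bounded error, the total momentum delivered is therefore the
integral of $u^2/Q$ over the time spent in the tube. Suppose that the
chamber has volume $A$, the piston has area $\ell$, and the particle has
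energy $E$. An equidistributed particle spends a fraction $\ell Q/A$ of
its time in the tube, and the mean of $u^2$ is $2E/d$. The mean force is
thus $2E\ell/(dA)$, as the ideal gas law predicts.
Lemma~\ref{lem:virial} does the same bookkeeping for a moving piston.

\section{Statement of the main result}\label{sct:statement}

\subsection{The model}\label{sct:model}

We use the setting of~\cite{Wri07,WriThesis}, with any $d\geq2$. The
container $\cD\subset\R^d$ is a compact, connected billiard domain with
piecewise $\mathcal{C}^3$ boundary. Corners and cusps are allowed. It is
made of two disjoint end regions joined by a tube
\[
    \cT=[0,1]\times\cP,\qquad [0,1]\times\partial\cP\subset\partial\cD .
\]
The cross-section $\cP\subset\R^{d-1}$ is a compact, connected domain
with piecewise $\mathcal{C}^3$ boundary and volume $\ell$. The piston
$\{Q\}\times\cP$, $0\leq Q\leq1$, cuts $\cD$ into a left chamber and a
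right chamber.

\begin{main_assu}
With the piston held at $Q$, the unit speed billiard flow in each
chamber is ergodic for Liouville measure, except for a set of $Q$ of
Lebesgue measure zero.
\end{main_assu}

There are $n$ particles of unit mass, divided between the chambers in a
fixed way. Particle $j$ has position $q_j$, velocity $v_j$ and energy
$E_j=\abs{v_j}^2/2$. We write $x_j$ and $u_j$ for the axial components
of $q_j$ and $v_j$. Put $c_j=0$ if the particle is on the left and
$c_j=1$ if it is on the right, so that it enters and leaves the tube
through $\{c_j\}\times\cP$. Let $A_j(Q)$ be the volume of its chamber.
Then $A_j'=\ell$ on the left and $A_j'=-\ell$ on the right.

The piston has mass $M=\eps^{-2}$, where $0<\eps\leq1$, and we write its
velocity as $\eps W$. The particles collide elastically with the walls
and with the piston. The piston also rebounds elastically from stops at
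$Q=0$ and $Q=1$, which the particles do not feel. The total energy
$W^2/2+\sum_jE_j$ is conserved. A phase point is $z=(Q,W,q_j,v_j)$, and
its orbit is $z_\eps(t)$, taken to be right continuous. The slow
variables are
\[
    h(z)=(Q,W,E_1,\dots,E_n),\qquad h_\eps(t)=h(z_\eps(t)).
\]

\subsection{The averaged equation}

In the slow time $\tau=\eps t$, the averaged equation is
\begin{equation}\label{eq:avg}
    \frac{d\bar h}{d\tau}=\bar H(\bar h),\qquad \bar h(0)=h_\eps(0),
\end{equation}
where
\[
    \bar H=\Bigl(W,\ \sum_j\bar F_j,\ -W\bar F_1,\dots,-W\bar F_n\Bigr),
    \qquad
    \bar F_j=\frac{2E_jA_j'(Q)}{d\,A_j(Q)}.
\]
Each product $E_jA_j(Q)^{2/d}$ is constant along its solutions. Hence
the averaged piston moves in the potential
$\sum_jE_j(0)\bigl(A_j(Q(0))/A_j(Q)\bigr)^{2/d}$.

\subsection{The main result}

Fix a compact set $\cV\subset(0,1)\times\R\times(0,\infty)^n$ of values
of $h$. Let $I=[Q_{\min},Q_{\max}]$ and $[E_{\min},E_{\max}]$ be the
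smallest intervals containing the values taken on $\cV$ by $Q$ and by
the total energy. Let $\cM$ be the set of phase points with total energy
in $[E_{\min},E_{\max}]$. Let $P$ be normalized Liouville measure on
$\cM$, that is, a constant times
$dQ\,dW\prod_jdq_j\,dv_j$.\footnote{If $E_{\min}=E_{\max}$, take
Liouville measure on this energy surface. The proof is unchanged,
because every null set that we discard is invariant under multiplying
all velocities by a common positive factor.}
Neither $\cM$ nor $P$ depends on $\eps$. We write $\E$ for expectation
with respect to $P$, and set
\[
    T_\eps=\inf\{\tau\geq0:\bar h(\tau)\notin\cV
    \text{ or }h_\eps(\tau/\eps)\notin\cV\}.
\]

\begin{thm}[Wright, for $d=2,3$]\label{thm:main}
Under the Main Assumption, for every $T>0$,
\[
    \lim_{\eps\to0}\ \E\sup_{0\leq\tau\leq T\wedge T_\eps}
    \abs{h_\eps(\tau/\eps)-\bar h(\tau)}=0 .
\]
In particular, for every $\delta>0$, the probability that this supremum
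is at least $\delta$ tends to zero as $M\to\infty$.
\end{thm}

Constants in $\cO(\cdot)$ may depend on $\cD$, $n$, $\cV$ and $T$, but
never on $\eps$ or on the orbit. Note that $\abs{W}$ and all $\abs{v_j}$
are at most $\sqrt{2E_{\max}}$ on $\cM$.

\section{Preparatory material}\label{sct:prep}

\subsection{The flows}\label{sct:flows}

Between collisions, $\dot Q=\eps W$ and $\dot q_j=v_j$, while $W$ and
the $v_j$ are constant. When particle $j$ hits the piston, only $u_j$
and $W$ change. Writing $-$ and $+$ for the values before and after the
impact, and $\Delta$ for the jump, we have
\begin{equation}\label{eq:impact}
    \Delta u_j=-\frac{2(u_j^--\eps W^-)}{1+\eps^2},\qquad
    \Delta W=-\eps\,\Delta u_j,\qquad
    \Delta E_j=\eps\,\frac{W^-+W^+}{2}\,\Delta u_j .
\end{equation}
These rules make sense at $\eps=0$ as well, and they define $z_0(t)$.
In that case $h$ is constant and the particles perform independent
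billiard motions in fixed chambers.

Call an orbit \emph{regular} if it starts away from collisions, exists
for all $t\geq0$, and has finitely many collisions in each bounded time
interval, none of which is grazing, at a corner, or simultaneous with
another. We use the following standard fact, which already underlies the
statement of the theorem:
\begin{quote}
\emph{For each $\eps\in[0,1]$, almost every orbit is regular and the
flow $z_\eps(t)$ preserves $P$.}
\end{quote}
For $\eps>0$ the system is a billiard in the coordinates
$(Q/\eps,q_1,\dots,q_n)$, with velocity $(W,v_1,\dots,v_n)$. The
configurations with two contacts, or with a contact at a corner, form a
closed set of zero surface measure. So Proposition~\ref{prop:billiard}
in the appendix applies. For $\eps=0$, apply that proposition to each
particle and use Fubini's theorem. Simultaneous collisions have
probability zero here because one particle has only countably many
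collision times, and at any given time another particle is almost surely
away from the boundary.

It suffices to prove Theorem~\ref{thm:main} along an arbitrary sequence
$\eps\to0$. After discarding one null set, we may therefore assume that
all the orbits under consideration are regular.

\subsection{A virial identity for the collisions}

For $0<Q<1$ define
\[
    F_j=1_{\cT}(q_j)\,\frac{u_j^2}{Q-c_j},\qquad
    H=\Bigl(W,\ \sum_jF_j,\ -WF_1,\dots,-WF_n\Bigr).
\]
These functions are bounded on the part of $\cM$ where $Q\in I$.

\begin{lem}\label{lem:virial}
If a regular orbit in $\cM$ has $Q\in I$ throughout $[0,t]$, then
\[
    h_\eps(t)-h_\eps(0)=\eps\int_0^tH(z_\eps(s))\,ds+\cO(\eps+\eps^2t).
\]
\end{lem}

\begin{proof}
The $Q$ component holds with no error. For the others, set
\[
    p_j=1_{\cT}(q_j)\,\frac{x_j-c_j}{Q-c_j}\,u_j .
\]
The coefficient of $u_j$ lies in $[0,1]$, so $p_j=\cO(1)$. This
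coefficient vanishes outside the tube and at its mouth, and it equals
$1$ at the piston. Reflections in the side walls of the tube do not
change $u_j$. Hence $p_j$ jumps only when particle $j$ hits the piston,
and then $\Delta p_j=\Delta u_j$. Between these times it is continuous
and piecewise smooth, with
\begin{equation}\label{eq:pdot}
    \dot p_j=F_j-\frac{\eps W}{Q-c_j}\,p_j=F_j+\cO(\eps).
\end{equation}

A particle on the left can hit the piston only if $u_j^->\eps W^-$, and
one on the right only if $u_j^-<\eps W^-$. By~\eqref{eq:impact}, all the
jumps of $p_j$ therefore have the same sign. Summing over the impacts of
particle $j$ on the piston during $(0,t]$ gives
\begin{equation}\label{eq:variation}
    \sum\abs{\Delta u_j}
    =\abs{p_j(t)-p_j(0)-\int_0^t\dot p_j\,ds}=\cO(1+t).
\end{equation}

Now define the corrected variables
\[
    \widetilde W=W+\eps\sum_jp_j,\qquad
    \widetilde E_j=E_j-\eps\,\widetilde W p_j .
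\]
They differ from $W$ and $E_j$ by $\cO(\eps)$. By~\eqref{eq:impact},
$\widetilde W$ has no jumps at all. The only jumps of $\widetilde E_j$
occur when particle $j$ hits the piston, and they equal
\[
    \Delta\widetilde E_j
    =\eps\Bigl(\frac{W^-+W^+}{2}-\widetilde W\Bigr)\Delta u_j
    =\cO(\eps^2)\abs{\Delta u_j}.
\]
By~\eqref{eq:variation}, their sum is $\cO(\eps^2(1+t))$. Between
impacts $W$ and $E_j$ are constant, so \eqref{eq:pdot} gives
\[
    \frac{d\widetilde W}{dt}=\eps\sum_jF_j+\cO(\eps^2),\qquad
    \frac{d\widetilde E_j}{dt}=-\eps WF_j+\cO(\eps^2).
\]
Integrating over $[0,t]$ and adding the jumps proves the lemma.
\end{proof}

\subsection{Continuity at $\eps=0$}

\begin{lem}\label{lem:continuity}
Fix an initial condition whose orbit $z_0(\cdot)$ is regular. If $t$ is
not a collision time of this orbit, then $z_\eps(t)\to z_0(t)$ as
$\eps\to0$.
\end{lem}

\begin{proof}
Write $\xi=(Q,q_1,\dots,q_n)$ for the configuration. It ranges over a
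set $K$ that does not depend on $\eps$, and between collisions it moves
with the constant velocity $(\eps W,v_1,\dots,v_n)$. Call a time $a$
\emph{good} if $z_\eps(a)\to z_0(a)$. Time $0$ is good.

Suppose that $a$ is good and $z_0$ has no collision in $[a,b]$. The
straight motion issuing from $z_\eps(a)$ converges uniformly on $[a,b]$
to $\xi_0$, which stays a positive distance from $\partial K$. For small
$\eps$ it is therefore the true motion, and $b$ is good.

Next let $s$ be a collision time of $z_0$. In a ball $B$ about
$\xi_0(s)$ we have $K=\{f\geq0\}$, where $f$ is either $\pm(Q-x_j)$ or a
smooth local defining function of the wall, evaluated at $q_j$. The
collision is not grazing, so after shrinking $B$ there is $\kappa>0$
such that
\[
    \nabla f\cdot\dot\xi_0(s-)<-\kappa
    \quad\text{and}\quad
    \nabla f\cdot\dot\xi_0(s+)>\kappa
    \qquad\text{throughout }B.
\]
Choose $a<s<b$ so close together that $z_0$ has no other collision in
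$[a,b]$, and that any orbit in $\cM$ whose configuration at time $a$ is
near $\xi_0(a)$ stays in $B$ until time $b$. This is possible because
speeds are bounded.

Suppose that $a$ is good. The straight motion issuing from $z_\eps(a)$
converges, together with its velocity, to the one issuing from $z_0(a)$.
By the first inequality, for small $\eps$ it meets $\{f=0\}$ at a unique
time $s_\eps\in(a,b)$, and $s_\eps\to s$. The outgoing velocities depend
continuously on $\eps$, the point of collision and the incoming
velocities. This is clear at a wall, and follows from~\eqref{eq:impact}
at the piston. So they converge to those of $z_0$. By the second
inequality, $f$ then increases on $[s_\eps,b]$ and no further collision
occurs. Thus $b$ is good.

Finitely many intervals of these two kinds lead from $0$ to $t$.
\end{proof}

\section{Proof of the main result}\label{sct:proof}

Define $g$ on $\cM$ by
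\[
    g(z)=H(z)-\bar H(h(z))\ \text{ if }Q\in I,\qquad
    g(z)=0\ \text{ otherwise}.
\]
This function is bounded and does not depend on $\eps$. It is continuous
outside the null set where $Q\in\partial I$ or some
$q_j\in\partial\cT$. Put
\[
    R_\eps=\sup_{0\leq t\leq T/\eps}\abs{\eps\int_0^tg(z_\eps(s))\,ds},
    \qquad
    G_{\eps,L}=\frac1L\int_0^Lg(z_\eps(s))\,ds .
\]

\paragraph*{Step 1: Reduction to a time integral.}

If $T_\eps=0$, the supremum in the theorem is zero. Otherwise
$h_\eps(\sigma/\eps)$ and $\bar h(\sigma)$ lie in $\cV$ for
$\sigma<T_\eps$, and by continuity $Q\in I$ up to and including the slow
time $T\wedge T_\eps$. For $\tau\leq T\wedge T_\eps$,
Lemma~\ref{lem:virial} and~\eqref{eq:avg} give
\[
    h_\eps(\tau/\eps)-\bar h(\tau)
    =\cO(\eps)+\eps\int_0^{\tau/\eps}g(z_\eps(s))\,ds
    +\int_0^\tau\Bigl[\bar H(h_\eps(\sigma/\eps))
    -\bar H(\bar h(\sigma))\Bigr]d\sigma .
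\]
The field $\bar H$ is smooth for $0<Q<1$, so it has a Lipschitz constant
$\Lambda$ on $\cV$. Gronwall's inequality for bounded measurable
functions yields
\begin{equation}\label{eq:gronwall}
    \sup_{0\leq\tau\leq T\wedge T_\eps}
    \abs{h_\eps(\tau/\eps)-\bar h(\tau)}
    \leq e^{\Lambda T}\bigl(R_\eps+\cO(\eps)\bigr).
\end{equation}
It remains to show that $\E R_\eps\to0$.

\paragraph*{Step 2: Reduction to one interval of fixed length.}

Fix $L>0$. For $t\leq T/\eps$, split $[0,t]$ into at most $T/(\eps L)$
intervals $[kL,(k+1)L]$ and a remainder shorter than $L$. The integral
of $g$ over the $k$th interval is $L$ times the value of $G_{\eps,L}$ at
the initial condition $z_\eps(kL)$. Since the flow preserves $P$,
\begin{equation}\label{eq:blocks}
    \E R_\eps\leq T\,\E\abs{G_{\eps,L}}+\eps L\sup\abs{g}.
\end{equation}

\paragraph*{Step 3: The limit $\eps\to0$.}

For each fixed $s$, the point $z_0(s)$ has distribution $P$. Almost
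surely, then, it is neither a collision point nor a discontinuity point
of $g$, and Lemma~\ref{lem:continuity} gives
$g(z_\eps(s))\to g(z_0(s))$. By bounded convergence,
\[
    \E\abs{G_{\eps,L}-G_{0,L}}
    \leq\frac1L\int_0^L\E\abs{g(z_\eps(s))-g(z_0(s))}\,ds\longrightarrow0 .
\]
Together with~\eqref{eq:blocks}, this shows that for every $L$,
\begin{equation}\label{eq:limsup}
    \limsup_{\eps\to0}\E R_\eps\leq T\,\E\abs{G_{0,L}}.
\end{equation}

\paragraph*{Step 4: The limit $L\to\infty$.}

Under $z_0$ the slow variables are constant, and $F_j$ varies only
through the billiard motion of particle $j$. Liouville measure on the
energy surface of that particle makes $q_j$ uniform in its chamber and
$v_j$ independently uniform on the sphere of radius $\sqrt{2E_j}$. The
chamber contains a part of the tube of volume $\ell\abs{Q-c_j}$, and
$u_j^2$ has mean $2E_j/d$. So the mean of $F_j$ is
\[
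    \frac{\ell\abs{Q-c_j}}{A_j(Q)}\cdot\frac{2E_j}{d}\cdot\frac1{Q-c_j}
    =\bar F_j .
\]
By the Main Assumption, Birkhoff's ergodic theorem and Fubini's theorem,
the time average of $F_j-\bar F_j$ along $z_0$ tends to zero almost
surely, for each $j$. Every component of $g$ is a linear combination of
the functions $F_j-\bar F_j$, with coefficients that are constant along
$z_0$. Hence $G_{0,L}\to0$ almost surely as $L\to\infty$, and
$\E\abs{G_{0,L}}\to0$ by bounded convergence.

By~\eqref{eq:limsup}, $\E R_\eps\to0$. The first assertion of
Theorem~\ref{thm:main} now follows from~\eqref{eq:gronwall}, and the
second from Markov's inequality. \qed

\section{Generalizations}\label{sct:extensions}

\begin{rem}[One dimension]
Let $d=1$ and $\cD=\cT=[0,1]$, with $\ell=1$. Then $u_j^2=2E_j$ and
$A_j=\abs{Q-c_j}$, so $F_j=\bar F_j$ and $g$ vanishes identically.
Inequality~\eqref{eq:gronwall} alone bounds the deviation by
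$\cO(M^{-1/2})$, uniformly over regular orbits. This is the hard core
estimate of~\cite{GN06,Wri06}.
\end{rem}

\begin{rem}[Unequal masses]
If particle $j$ has a fixed mass $m_j$, set $E_j=m_j\abs{v_j}^2/2$ and
multiply $p_j$ and $F_j$ by $m_j$. In~\eqref{eq:impact}, the denominator
$1+\eps^2$ becomes $1+m_j\eps^2$, and the formulas for $\Delta W$ and
$\Delta E_j$ acquire a factor $m_j$. The averaged equation and the proof
are otherwise the same.
\end{rem}

\appendix
\section{Billiard flows are defined almost everywhere}

The following is classical; see \cite[Chapter 6]{CFS82} or
\cite[Chapter 2]{CM06}. We recall the argument to make clear that the
shape of the corners plays no role.

\begin{prop}\label{prop:billiard}
Let $K\subset\R^N$ be a compact domain whose boundary has finite surface
measure. Let $S\subset\partial K$ be a closed set of zero surface
measure such that, near each point of $\partial K\setminus S$, the
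domain is one side of a $\mathcal{C}^2$ hypersurface. Then almost every
unit speed billiard orbit exists for all time, avoids $S$, never grazes
$\partial K$, and has finitely many collisions in bounded time
intervals. The flow preserves Liouville measure $dq\,dv$.
\end{prop}

\begin{proof}
Let $\Omega$ be the set of pairs $(r,v)$ with
$r\in\partial K\setminus S$ and $v$ a unit vector pointing into $K$.
Give it the finite measure $d\nu=\abs{\cos\varphi}\,dr\,dv$, where
$\varphi$ is the angle between $v$ and the normal at $r$. For fixed $v$,
the projection of $\partial K\setminus S$ along $v$ has Jacobian
$\abs{\cos\varphi}$. By the area formula, almost every line parallel to
$v$ avoids $S$ and is nowhere tangent to $\partial K$. Such a line meets
$K$ in finitely many segments.

Let $\zeta(r,v)>0$ be the length of the segment that starts at $(r,v)$.
Up to null sets, the map $(r,v,s)\mapsto(r+sv,v)$, $0<s<\zeta(r,v)$, is
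a bijection onto the phase space, and it carries $d\nu\,ds$ to $dq\,dv$.
Passing from one end of a segment to the other preserves
$\abs{\cos\varphi}\,dr\,dv$, since at both ends this is the same measure
on lines. Reflection preserves it too. So the collision map $\Phi$ is
defined almost everywhere, is invertible, and preserves $\nu$.

Poincar\'e recurrence, applied to the sets $\{\zeta>1/m\}$, shows that
$\sum_{k\geq0}\zeta\circ\Phi^{\pm k}=\infty$ almost everywhere. Thus
collisions do not accumulate. The billiard flow is the suspension of
$\Phi$ under $\zeta$, and so it preserves $d\nu\,ds$.
\end{proof}

\end{document}
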